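# Equivariant Plateau Problems for Groups of Homeomorphisms of the Sphere

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let the fundamental group of a closed oriented surface $\Sigma$ of genus $g\geq 2$ act on the 2-sphere by orientation-preserving homeomorphisms. Suppose that one non-separating simple closed curve acts with north-south dynamics. We determine exactly when there is an equivariant local homeomorphism from $\tilde\Sigma$ to the sphere, under one further hypothesis when $g=2$. We deduce a complete answer, in every genus, for all orientation-preserving isometric actions on Hadamard 3-manifolds of curvature at most $-1$, and for all homomorphisms into fundamental groups of closed oriented 3-manifolds of non-positive curvature. This extends the existence theorems of Gallo–Kapovich–Marden and of Smith.

**Key Words:** Plateau problem, north-south dynamics, Hadamard manifolds, complex projective structures, $k$-surfaces

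**AMS Subject Classification:** 57M50 (53C42, 57S25)

## 1 - Introduction.

A closed, strictly convex surface in a negatively curved 3-manifold has an asymptotic Gauss map, which is an equivariant local homeomorphism into the sphere at infinity. This paper addresses the question of which actions on the sphere admit such a map.

Let $\Sigma$ be a closed oriented surface of genus $g\geq2$, with universal cover $\tilde\Sigma$. Let $G$ be the group of orientation-preserving homeomorphisms of $S^2$, acting on the left. Let $\theta:\pi_1(\Sigma)\to G$ be a homomorphism. Its image will always be denoted by $\Gamma$.

**Definition 1.1.** *A **$\theta$-equivariant Plateau problem** is a local homeomorphism $\varphi:\tilde\Sigma\to S^2$ such that $\varphi\circ\gamma=\theta(\gamma)\circ\varphi$ for every $\gamma\in\pi_1(\Sigma)$.*

The notion comes from the work of Labourie [13] and Smith [20]. The inclusion $SO(3)\subset G$ is a homotopy equivalence (Kneser, see [8]), so the universal cover $\tilde G$ is a central extension of $G$ by $\{\pm1\}$. We say that $\theta$ **lifts** if it is the projection of a homomorphism into $\tilde G$.

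If $X$ is a Hadamard 3-manifold, then $\mathrm{Isom}_+(X)$ acts on $\partial_\infty X\cong S^2$. When $X$ has curvature at most $-1$, we call $\theta:\pi_1(\Sigma)\to\mathrm{Isom}_+(X)$ **elementary** if $\Gamma$ fixes a point of $X\cup\partial_\infty X$ or preserves a pair of points of $\partial_\infty X$. The known existence results are as follows.

**Theorem 1.2 [Gallo, Kapovich, Marden, 2000; Smith, 2006].**

*(i) If $X=\mathbb H^3$, a $\theta$-equivariant Plateau problem exists if and only if $\theta$ is non-elementary and lifts* [9].

*(ii) If $\theta$ takes values in the fundamental group of a closed, oriented, negatively curved 3-manifold, is non-elementary and lifts, then a $\theta$-equivariant Plateau problem exists* [20].

Le Fils [14] treated a class of non-liftable representations in genus two which was missed in [9], and in [15] extended (i) to arbitrary branch data. By geometrisation, the actions in (ii) are now known to be conjugate to Möbius actions. Thus all of these results concern Möbius groups.

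Our main result concerns arbitrary homeomorphisms. We call $f\in G$ **north-south** if it has distinct fixed points $f_\pm$ such that $f^n\to f_+$ locally uniformly on $S^2\setminus\{f_-\}$ as $n\to+\infty$. If $\Gamma$ fixes a point $p$, then $p$ defines a section of the flat sphere bundle of $\theta$, and we denote its self-intersection number by $\mathrm{eu}(p)$.

**Theorem 1.3.** *Let $\theta:\pi_1(\Sigma)\to G$ send some non-separating simple closed curve to a north-south map $\alpha$. If $g=2$, suppose also that*

*$(*)$ every element of $\Gamma$ which exchanges two points of $\Gamma\cdot\{\alpha_+,\alpha_-\}$ is an involution.*

*Then a $\theta$-equivariant Plateau problem exists if and only if:*

*(1) $\theta$ lifts;*

*(2) $\Gamma$ preserves no pair of points; and*

*(3) if $\Gamma$ fixes a point $p$, then $|\mathrm{eu}(p)|\geq 2g-2$.*

In particular, when $\Gamma$ has no finite orbit, lifting is the only obstruction. The inequality in (3) never holds for Möbius groups, but for homeomorphisms $\mathrm{eu}(p)$ can be arbitrarily large (see [5]).

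Conditions (1)–(3) are necessary for every $\theta$. Some dynamical hypothesis is needed for the converse, and the absence of invariant measures is not enough (Section 2.3). We do not know whether $(*)$ can be omitted, nor whether the curve needs to be simple and non-separating. These hypotheses disappear in the geometric applications. The first of these requires no compactness, no discreteness and no lower curvature bound.

**Theorem 1.4.** *Let $X$ be a Hadamard 3-manifold of sectional curvature at most $-1$, and let $\theta:\pi_1(\Sigma)\to\mathrm{Isom}_+(X)$ be any homomorphism. A $\theta$-equivariant Plateau problem exists if and only if either:*

*(i) $\theta$ is non-elementary and lifts; or*

*(ii) $\Gamma$ fixes a point $p\in\partial_\infty X$, and $\pi_1(\Sigma)$ acts freely and properly discontinuously on $\partial_\infty X\setminus\{p\}$.*

*If $\theta$ takes values in the fundamental group of an oriented manifold covered by $X$, then it always lifts.*

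Case (ii) occurs for Fuchsian groups acting on the warped product $dt^2+e^{2t}g_{\mathbb H^2}$. For closed manifolds, we can also let the curvature vanish.

**Theorem 1.5.** *Let $M$ be a closed oriented 3-manifold of non-positive sectional curvature, and let $\theta:\pi_1(\Sigma)\to\pi_1(M)$ be any homomorphism. A $\theta$-equivariant Plateau problem exists if and only if $\Gamma$ preserves no pair of points of $\partial_\infty\tilde M$.*

Combining Theorem 1.4 with Smith's solution [21] of the asymptotic Plateau problem gives the following.

**Corollary 1.6.** *In Theorem 1.4, suppose that the curvature of $X$ is also bounded below, and let $0<k<1$. There is a $\theta$-equivariant, locally strictly convex immersion $\tilde\Sigma\to X$ of constant extrinsic curvature $k$ if and only if $\theta$ is non-elementary and lifts.*

The proofs in [9] and [20] decompose $\Sigma$ into pairs of pants with Schottky holonomy, which requires control of the dynamics of many elements. We cut along the given curve only, and build the map on the complement from triangles and lunes. For Möbius groups and punctured surfaces, this construction appears in the work of Gupta and Mj [11], using triangulations found by Allegretti and Bridgeland [1]. We rejoin the two ends through a cover of the quotient torus of $\alpha$, an idea taken from [9]. This is possible when the total angles at the two ends agree, and the main point is to find a triangulation which allows either angle to be increased on its own. For Theorem 1.4 we must also find a loxodromic simple closed curve, without the trace identities of $SL(2,\mathbb C)$.

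Section 2 treats the obstructions. Section 3 constructs the triangulation, and Section 4 proves Theorem 1.3. Section 5 proves Theorem 1.4 and Corollary 1.6, and Section 6 proves Theorem 1.5.

## 2 - Obstructions.

### 2.1 Introduction.

In this section $\theta:\pi_1(\Sigma)\to G$ is arbitrary. We prove the following result.

**Proposition 2.1.** *If a $\theta$-equivariant Plateau problem exists, then (1), (2) and (3) hold.*

The argument is a topological form of the self-intersection count for ruled surfaces (compare [9]). We then show that the converse fails in general.

### 2.2 Intersection Numbers.

Let $E=(\tilde\Sigma\times S^2)/\pi_1(\Sigma)$ be the flat sphere bundle of $\theta$. It is a closed oriented 4-manifold, and its sections correspond to the equivariant continuous maps $\tilde\Sigma\to S^2$.

**Lemma 2.2.** *Let $s$ and $s'$ be sections of $E$.*

*(i) We have $2\,s\cdot s'=s\cdot s+s'\cdot s'$.*

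*(ii) The homomorphism $\theta$ lifts if and only if $s\cdot s$ is even.*

*(iii) If $\theta$ takes values in $\pi_1(M)$, where $M$ is a complete oriented 3-manifold of non-positive curvature, then $\theta$ lifts.*

**Proof:** The class $[s]-[s']$ is a multiple of the fibre class, so its square vanishes. This gives (i).

By Kneser's theorem, $E$ is the sphere bundle of an oriented vector bundle $V$ of rank three. Lifting the locally constant transition functions of $E$ to $\tilde G$ shows that $w_2(V)$ is the obstruction to lifting $\theta$. The section $s$ splits $V$ as $\mathbb R\oplus L$. Then $s\cdot s$ is the Euler number of $L$, which reduces to $w_2(V)$ modulo 2. This gives (ii).

For (iii), let $f:\Sigma\to M$ induce $\theta$. Sending a unit vector to the end point of its geodesic ray identifies the sphere bundle of $f^*TM$ with $E$. Since oriented 3-manifolds have $w_2=0$, the homomorphism $\theta$ lifts. $\square$

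A **branched problem** is an equivariant map $\tilde\Sigma\to S^2$ which, near every point and in suitable oriented charts, is either $z\mapsto z$ or $z\mapsto z^2$. We denote by $b$ its number of branch points in $\Sigma$.

**Lemma 2.3.** *The section $s$ of a branched problem $\varphi$ satisfies $s\cdot s=2-2g+b$. Suppose that $\Gamma$ fixes a point $p$ which is not a branch value, and let $n$ be the number of orbits in $\varphi^{-1}(p)$. Then*
$$2n=2-2g+b+\mathrm{eu}(p).\tag{2.1}$$

**Proof:** Choose a vector field on $\Sigma$ with isolated zeros which is radial in the given chart about each branch point. Let $f$ be its flow for a short time, and let $\tilde f$ be the lift of $f$ close to the identity. The section of $\varphi\circ\tilde f$ is homotopic to $s$, and meets $s$ only over the zeros.

At an unbranched zero, using $\varphi$ as a chart shows that the local intersection number is the fixed point index of $f$. At a branch point the index is 1, while the intersection number is the local degree of $(\lambda^2-1)z^2$ for some $\lambda>1$, which is 2. The indices add up to $2-2g$, which gives the first formula.

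The section defined by $p$ meets $s$ at $n$ points, all positively. Formula (2.1) now follows from Lemma 2.2(i). $\square$

**Proof of Proposition 2.1:** Reversing the orientation of $\Sigma$ changes only the sign of $\mathrm{eu}(p)$, so we may suppose that $\varphi$ preserves orientation. Then $b=0$, and (1) follows from Lemmas 2.2 and 2.3. By (2.1), every fixed point $p$ satisfies $\mathrm{eu}(p)\geq 2g-2$, which gives (3).

Suppose that $\Gamma$ preserves $\{p,q\}$. After passing to a cover of $\Sigma$ of degree at most two, it fixes both points. Their sections are disjoint, so $\mathrm{eu}(p)+\mathrm{eu}(q)=0$ by Lemma 2.2(i). But we have just seen that both numbers are positive. $\square$

### 2.3 An Example.

Suppose that $\Gamma$ consists of diffeomorphisms which preserve each of three disjoint closed round discs $D_1,D_2,D_3$. Choose a section $s_i$ in the interior of each of the three disc bundles. These sections are disjoint, so $s_i\cdot s_i=0$ by Lemma 2.2(i). In particular, $\theta$ lifts.

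Suppose that $\varphi$ is a Plateau problem, with section $s$, and orient $\Sigma$ accordingly. Let $\Sigma_i\subset\Sigma$ be the quotient of $\varphi^{-1}(D_i)$. Take a vertical vector field on the disc bundle which points away from $s_i$, and pull it back to $\Sigma_i$. The Poincaré–Hopf theorem gives $\chi(\Sigma_i)=s\cdot s_i=1-g$. The rest of $\Sigma$ therefore has Euler characteristic $g-1>0$, and so has a component which is a disc. A lift of this compact disc covers the pair of pants bounded by the $\partial D_i$, which is impossible. Hence there is no Plateau problem.

Now take standard generators $a_i,b_i$ of $\pi_1(\Sigma)$. Send $a_1$ to the time-one map of a gradient field which is tangent to the three circles and has a finite zero set $Z$. Send $a_2$ to a diffeomorphism which preserves the discs and moves $Z$ off itself. Send the other generators to the identity. By Poincaré recurrence, $\Gamma$ preserves no probability measure. In particular, (1), (2) and (3) all hold.

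## 3 - Triangulations.

### 3.1 Introduction.

In this section and the next, $\theta$ satisfies the hypotheses of Theorem 1.3 together with (1) and (2).

Let $S$ be the complement in $\Sigma$ of the given curve. It has genus $h=g-1\geq1$ and two punctures, which we colour black and white. We regard $S$ as a hyperbolic surface of finite area, and call the lifts of the punctures to $\partial_\infty\tilde S$ **cusps**. For a cusp $u$, let $c_u\in\pi_1(S)$ be the generator of its stabiliser which turns anticlockwise about the puncture.

If $v$ is a black cusp and $v'$ a white one, there is a $t\in\pi_1(\Sigma)$ such that
$$\pi_1(\Sigma)=\langle\,\pi_1(S),t\mid tc_vt^{-1}=c_{v'}^{-1}\,\rangle.\tag{3.1}$$
Every $\theta(c_u)$ is conjugate in $\Gamma$ to $\alpha^{\pm1}$. We thus have two equivariant **labellings** of the cusps by points of $S^2$, namely $\xi_\pm(u)=\theta(c_u)_\pm$. They satisfy
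$$\xi_\pm(v')=\theta(t)\,\xi_\mp(v).\tag{3.2}$$

Given a labelling, we call an ideal arc of $S$ **good** if the two ends of a lift have different labels, and **bad** otherwise. An ideal triangulation is good if all its edges are. An arc whose ends have the same colour is a **loop** of that colour. By the vertices of a polygon in $S$ we always mean those of a lift.

**Proposition 3.1.** *For one of the two labellings, $S$ has a good triangulation such that:*

*(a) if $\Gamma$ has no fixed point, it contains a black loop and a white loop;*

*(b) if $\Gamma$ fixes $p$, every triangle has exactly one black vertex, and the label of that vertex is $p$.*

We first choose the labelling, then improve an arbitrary triangulation by local moves. One configuration, in genus two, resists these moves, and we exclude it using $(*)$.

### 3.2 Choosing the Labelling.

**Lemma 3.2.** *One of the two labellings, $\xi$, takes at least three values and has the following property. If $\Gamma$ has no fixed point, $\xi$ is non-constant on each colour. If $\Gamma$ fixes $p$, then $\xi$ equals $p$ at every black cusp and at no white cusp.*

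**Proof:** Let $\Gamma_S=\theta(\pi_1(S))$. A pair of points preserved by $\Gamma_S$ would be the fixed point set of every $\theta(c_u)$. It would then be preserved by $\theta(t)$, contrary to (2). Hence $\Gamma_S$ has at most one fixed point, and each of its other orbits has at least three points. The labels of each colour form one $\Gamma_S$-orbit. So if $\Gamma_S$ has no fixed point, either labelling will do.

Suppose that $\Gamma_S$ fixes $p$. Then $\xi_\epsilon(v)=p$ for one sign $\epsilon$, and $\xi_{-\epsilon}(v')=\theta(t)p$ by (3.2). If $\theta(t)p=p$, then $\Gamma$ fixes $p$ and $\xi_\epsilon(v')\neq p$, and we take $\xi=\xi_\epsilon$. Otherwise $\Gamma$ has no fixed point and $\xi_{-\epsilon}$ omits $p$, and we take $\xi=\xi_{-\epsilon}$. $\square$

### 3.3 Tilings.

Fix this labelling. A **tiling** is a decomposition of $S$, by good arcs, into ideal triangles and ideal quadrilaterals, in which each quadrilateral carries only two labels. These two labels necessarily alternate. An edge is **mixed** if it separates a triangle from a quadrilateral. The next lemma follows the idea of [1, Theorem 9.1].

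**Lemma 3.3.**

*(i) The good edges of any ideal triangulation are contained in a tiling.*

*(ii) A tiling which has a quadrilateral has a mixed edge.*

*(iii) If $e$ is a mixed edge, there is a tiling with fewer quadrilaterals which contains all the edges other than $e$.*

**Proof:** (i) Among the triangulations containing the given good edges, choose one with fewest bad edges. Consider a triangle with labels $x,x,y$, where $x\neq y$. It has only one bad side, so the triangle across this side is a different triangle of $S$, and the side can be flipped. By minimality the new diagonal is bad. Thus the two triangles form a quadrilateral with labels $x,y,x,y$.

It follows that a triangle with a single label is adjacent only to others of the same kind. There are none, since $\tilde S$ is connected and $\xi$ is not constant. Erasing the bad edges therefore gives a tiling.

(ii) Otherwise every tile is a quadrilateral, and $\xi$ takes only two values.

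(iii) Erasing $e$ gives a pentagon. The label of the vertex of the triangle opposite $e$ occurs nowhere else on this pentagon. Draw the two diagonals from that vertex. $\square$

**Lemma 3.4.** *Suppose that $\xi$ is non-constant on each colour. Then one of the following holds:*

*(i) some good triangulation has loops of both colours;*

*(ii) $g=2$, and $S$ is obtained by identifying opposite sides of an ideal hexagon $u_0\dots u_5$ whose colours alternate and which satisfies $\xi(u_{j+3})=\xi(u_j)\neq\xi(u_{j+1})$ for all $j$.*

**Proof:** We first find a tiling with loops of both colours. Cut $S$ into an ideal $(4h+2)$-gon whose vertices alternate in colour. Adjacent translates of this polygon in $\tilde S$ share a vertex of each colour. So $\xi$ is non-constant on its black vertices, and also on its white vertices.

Among the diagonals which cut off a single vertex, there are therefore at least two good black ones and two good white ones. Two such diagonals cross only if the vertices they cut off are adjacent. Since the polygon has at least six sides, no two vertices have the same pair of neighbours. Hence some good black diagonal is disjoint from some good white one, and Lemma 3.3(i) applies.

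Among the tilings with loops of both colours, choose one with fewest quadrilaterals. If it has none, (i) holds, so suppose otherwise. By Lemma 3.3(iii), every such minimal tiling has the following property:

$(\dagger)$ *Every mixed edge is a loop, and is the only loop of its colour.*

Let $e$ be a mixed edge between a triangle $T$ and a quadrilateral $Q$. We may suppose it to be black. The sides of $T$ and $Q$ adjacent to $e$ are not loops, so the remaining vertices of $T$ and $Q$ are white. In particular, the side $e'$ of $Q$ opposite $e$ is a white loop. Going round the white puncture we meet both $T$ and $Q$, so we cross a mixed edge. By $(\dagger)$, this edge is $e'$. Thus $e$ and $e'$ are the only loops, and $e'$ borders a triangle $T'$.

Let $f$ be one of the other two sides of $Q$. It is not mixed. Suppose that it borders a quadrilateral $Q'\neq Q$. Write $Q=w_0w_1w_4w_5$ and $Q'=w_1w_2w_3w_4$, where $e=w_0w_1$ and $f=w_1w_4$. No side of $Q'$ is a loop, so $w_3$ is black. The labels alternate round the hexagon $w_0\dots w_5$. Replacing $f$ by $w_0w_3$ therefore gives another minimal tiling. In it, $e$ is mixed but is not the only black loop, contrary to $(\dagger)$.

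So the two remaining sides of $Q$ are glued to each other. Any further quadrilateral could border neither $Q$ nor a triangle, so by connectedness there is none. Every triangle has a loop among its sides, so $T$ and $T'$ are the only triangles. An ideal triangulation of $S$ has $4h$ triangles, and hence $h=1$.

The hexagon $T\cup Q\cup T'$ has vertices $u_0,\dots,u_5$ of alternating colours. Their labels are $x,z,y,x,z',y$, where $z,z'\notin\{x,y\}$. If $z\neq z'$, the diagonals $u_1u_4$, $u_1u_3$ and $u_0u_4$ give (i). Suppose then that $z=z'$. By orientability and the colouring, each side is glued to an adjacent side or to the opposite side. Gluing adjacent sides would produce a puncture with only one corner, whereas each puncture has three. So (ii) holds. $\square$

### 3.4 The Exceptional Hexagon.

For Möbius groups, case (ii) is realised by the pentagon representations of [14].

**Lemma 3.5.** *Under $(*)$ and (1), case (ii) of Lemma 3.4 does not occur.*

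**Proof:** Suppose that it does. Let $g_j\in\pi_1(S)$ be the side pairing which sends $(u_j,u_{j+1})$ to $(u_{j+4},u_{j+3})$, so that $g_{j+3}=g_j^{-1}$. The elements
$$c=g_2g_4g_0,\qquad c'=g_2^{-1}g_4^{-1}g_0^{-1}$$
generate the stabilisers of $u_0$ and $u_3$. They turn in the same sense, since the half-turn of the hexagon exchanges them. By (3.1), $tct^{-1}=c'^{-1}$ for some $t\in\pi_1(\Sigma)$.

Let $\hat\theta$ be a lift of $\theta$. Every non-trivial involution in $G$ is conjugate to a rotation by $\pi$ [6], so its lifts have square $-1$. Now $\theta(g_j)$ exchanges $\xi(u_j)$ and $\xi(u_{j+1})$, and so is an involution by $(*)$. Thus $\hat\theta(g_j)^{-1}=-\hat\theta(g_j)$, and
$$\hat\theta(c')=-\hat\theta(c).$$

In particular, $\theta(t)$ conjugates $\theta(c)$ to its inverse. So $\theta(t)$ and $\theta(tc)$ both exchange the fixed points of $\theta(c)$, and both are involutions. Hence $\hat\theta(tc)^2=\hat\theta(t)^2$, which gives $\hat\theta(tct^{-1})=\hat\theta(c)^{-1}$. This says that $\hat\theta(c')=\hat\theta(c)$, a contradiction. $\square$

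**Proof of Proposition 3.1:** Part (a) follows from Lemmas 3.2, 3.4 and 3.5.

In case (b), Lemma 3.3 gives a good triangulation. It has no black loops, since these are all bad. If some triangle has only white vertices, then one such triangle is adjacent to a triangle with a black vertex. Flipping their common edge produces an arc from black to white, which is good. It also reduces the number of triangles with only white vertices. We repeat this until none remain. $\square$

## 4 - Constructing the Local Homeomorphism.

### 4.1 Introduction.

We fix the labelling $\xi$ and the triangulation of Proposition 3.1. We first construct equivariant maps on $\tilde S$ with a well-defined total angle at each puncture. We then show that the two ends of $S$ can be joined when these angles are equal. Finally we equalise the angles, which proves Theorem 1.3.

### 4.2 Triangles and Lunes.

A north-south map $f$ generates a free and properly discontinuous action on the annulus $S^2\setminus\{f_\pm\}$. The quotient is an orientable surface whose fundamental group is an extension of $\mathbb Z$ by $\mathbb Z$, and so is a torus. Lifting a suitable homeomorphism of tori gives the classical fact that $f$ is conjugate in $G$ to $z\mapsto z/2$.

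Fix $v$, $v'$ and $t$ as in (3.1). There is thus an orientation-preserving homeomorphism $z_v:S^2\to\hat{\mathbb C}$ such that
$$z_v(\xi(v))=0,\qquad z_v\circ\theta(c_v)=e^\lambda z_v,\qquad\text{where }\lambda=\pm\log2.$$
By (3.1) and (3.2), the coordinate
$$z_{v'}=1/(z_v\circ\theta(t)^{-1})\tag{4.1}$$
has the same properties at $v'$, with the same $\lambda$. Transporting these by $\pi_1(S)$ gives a coordinate $z_u$ for every cusp $u$, well defined up to a positive factor. In particular, rays, sectors and angles at $u$ are well defined.

The group $\pi_1(S)$ acts freely on the triangles and on the edges of $\tilde S$, so we can make the following choices equivariantly.

**Triangles.** The three labels of a triangle $T$ are distinct. Choose a closed Jordan domain $\Delta_T$ whose oriented boundary passes through them in the same cyclic order, and which is a sector near each of them. To obtain one, remove three small disjoint discs $\{|z_u|<\varepsilon\}$. By the Schoenflies theorem, what remains is a pair of pants. Choose a hexagon in it which meets the three boundary circles in arcs, in the required order, and add the sectors over these arcs. We delete the three vertices from $\Delta_T$.

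**Lunes.** Consider an edge from $u$ to $u'$, with $T$ on its left and $T'$ on its right. The corresponding sides $\ell$ of $\Delta_T$ and $\ell'$ of $\Delta_{T'}$ cross the annulus $S^2\setminus\{\xi(u),\xi(u')\}$. The lifts of $\ell$ cut the universal cover of this annulus into strips. Since $\ell$ and $\ell'$ end in rays, a lift of $\ell'$ meets only finitely many of these strips.

We can therefore choose a lift of $\ell'$ lying strictly to the right of a given lift of $\ell$. The closed strip between them, with its projection to $S^2$, is the **lune** of the edge. Near each end it is a sector of positive angle, possibly greater than $2\pi$. If $\ell=\ell'$, we also allow the lune of width zero.

Now glue the triangles to the lunes along their sides. The resulting surface is equivariantly homeomorphic to $\tilde S$. Along each seam, the two pieces lie on opposite sides of the same arc. We thus obtain an equivariant, orientation-preserving local homeomorphism $\psi:\tilde S\to S^2$.

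Let $2\pi N$ and $2\pi N'$ be the sums of the angles of the sectors round the black and the white puncture of $S$. Since $\theta(c_u)$ preserves $\arg z_u$, both $N$ and $N'$ are positive integers. We can change them in two ways.

**Widening.** Replace the chosen lift of $\ell'$ by the next one to the right. This adds $2\pi$ to the angle at each end of the lune. So it adds 2 to $N$ if the edge is a black loop, and 2 to $N'$ if it is a white loop. It adds one preimage of each point of the annulus.

**Branching.** Slit some $\Delta_T$ along a short interior ray ending at a black vertex. Slit a copy of $S^2$ along the same arc, and glue the two crosswise. This creates one branch point, at the free end of the slit. It adds 1 to $N$ and leaves $N'$ unchanged. It adds no preimage of the label of that vertex. It can be repeated using disjoint slits.

### 4.3 Joining the Ends.

**Lemma 4.1.** *If $N=N'$, there is a $\theta$-equivariant branched problem over $\Sigma$ with the same number of branch points as $\psi$ has in $S$. If $\Gamma$ fixes $p$, it also has the same number of orbits of preimages of $p$.*

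**Proof:** The sectors at $v$ form a bi-infinite chain. We truncate them in a $c_v$-invariant way. On their union, a branch $\zeta$ of $\log(z_v\circ\psi)$ sends successive sectors to horizontal half-strips, stacked one above another. So $\zeta$ is a chart, and
$$\zeta\circ c_v=\zeta+\omega,\qquad\text{where }\omega=\lambda+2\pi iN.$$
Let $y=\mathrm{Im}(\zeta/\omega)$. The image of $\zeta$ is invariant under translation by $\omega$, and so contains a half-plane $\{y>C\}$. The quotient of this half-plane is a neighbourhood of the black puncture.

Define $\zeta'$ and $y'$ at $v'$ in the same way. Since $N=N'$, the translation $\omega$ is the same. We take $C$ large enough to serve for both ends, and to make the two neighbourhoods disjoint and free of branch points.

Since $\lambda\neq0$, there is an integer $j$ such that
$$R:=\mathrm{Im}(2\pi ij/\omega)=2\pi j\lambda/|\omega|^2>2C.$$
Remove from $S$ the sets $\{y\geq R-C\}$ and $\{y'\geq R-C\}$. Identify the collars $\{C<y<R-C\}$ and $\{C<y'<R-C\}$ by
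$$\zeta'=2\pi ij-\zeta.\tag{4.2}$$
This map preserves orientation, satisfies $y'=R-y$, and conjugates $c_v$ to $c_{v'}^{-1}$.

The result is a closed oriented surface whose fundamental group has the presentation (3.1), with (4.2) in the role of $t$. We can therefore identify it with $\Sigma$, compatibly with this presentation. When (4.2) holds, (4.1) gives
$$z_v\big(\theta(t)^{-1}\psi(\zeta')\big)=e^{-\zeta'}=e^\zeta=z_v(\psi(\zeta)).$$
So $\psi(\zeta')=\theta(t)\psi(\zeta)$, and the restriction of $\psi$ extends to a $\theta$-equivariant branched problem.

Finally, $\psi$ omits both fixed points of $\theta(c_v)$ on $\{y>C\}$, and likewise at $v'$. So no preimage of a fixed point of $\Gamma$ has been removed or identified. $\square$

### 4.4 Equalising the Angles.

**Proof of Theorem 1.3:** Necessity is Proposition 2.1. Suppose that (1), (2) and (3) hold.

*Suppose first that $\Gamma$ has no fixed point.* The triangulation has loops of both colours, so widening can change $N-N'$ by any even integer. If $N-N'$ were odd, we could obtain $N=N'$ using exactly one branching. Lemmas 4.1 and 2.3 would then give a section of odd self-intersection, contrary to (1) and Lemma 2.2. So $N-N'$ is even. Widening alone then gives $N=N'$, and Lemma 4.1 gives a Plateau problem.

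*Suppose now that $\Gamma$ fixes $p$.* Orient $\Sigma$ so that $\mathrm{eu}(p)\geq2g-2$, and use Proposition 3.1(b). Each triangle has exactly one white loop among its sides, so the triangles are paired across the white loops. The two triangles of a pair have the same three labels, in opposite cyclic orders. We take their Jordan domains to be complementary, and give the white loop the lune of width zero.

The point $p$ is a vertex of every triangle and of every other lune, so $\psi$ omits $p$. Let $m$ be the value of $N'-N$ for this map.

Widen one white loop $n$ times, and branch $b$ times. Then $p$ has $n$ orbits of preimages, and $N'-N=m+2n-b$. Taking $n$ large and $b=m+2n$, we can apply Lemma 4.1. Formula (2.1) then gives
$$m=2g-2-\mathrm{eu}(p).$$
So $m\leq0$. Moreover $m$ is even, by (1) and Lemma 2.2(ii). We may therefore start again with $n=-m/2$ and $b=0$, and Lemma 4.1 gives a Plateau problem. $\square$

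## 5 - Negative Curvature.

### 5.1 Introduction.

In this section $X$ is a Hadamard 3-manifold of curvature at most $-1$, and $\theta$ takes values in $\mathrm{Isom}_+(X)$. Every isometry is elliptic, parabolic or loxodromic, where we count the identity as elliptic. Loxodromic isometries are north-south on $\partial_\infty X$. A non-trivial elliptic isometry is a rotation about a geodesic, its axis. We refer to [3] and [4] for these and other standard facts. The main step is the following.

**Proposition 5.1.** *If $\theta$ is non-elementary, then it sends some non-separating simple closed curve to a loxodromic isometry.*

For $X=\mathbb H^3$ this is contained in [9]; see also [16]. Supposing it false, we show first that every handle of $\Sigma$ fixes a point of $X$, and then that $\Gamma$ does. The second step uses the braid group action on Gram matrices, whose relation to surfaces is described in [7]. For finite braid orbits, a positivity statement like the one we need was proved by Michel [17].

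### 5.2 Handles.

A **handle** is a pair of elements of $\pi_1(\Sigma)$ represented by simple loops which meet only at the base point and cross there. If $(a,b)$ is a handle, then so is $(a^nb,a)$ for every $n$, by Dehn twisting.

Identifying opposite sides of a $(4g+2)$-gon gives a graph in $\Sigma$ with two vertices and edges $e_0,\dots,e_{2g}$. We orient the edges away from the first vertex, which is our base point. They have the same cyclic order at both vertices, so any three of them span a one-holed torus. Thus the loops
$$x_i=e_ie_0^{-1}\qquad(1\leq i\leq 2g)$$
generate $\pi_1(\Sigma)$, and any two of them form a handle. Any non-separating simple closed curve can be taken to be $x_1$.

**Lemma 5.2.** *Let $H\subset\mathrm{Isom}_+(X)$ be a subgroup which fixes $p\in\partial_\infty X$ and preserves each horosphere centred at $p$.*

*(i) The action of $H$ on $\partial_\infty X\setminus\{p\}$, or equivalently on a horosphere, is conjugate to an isometric action on the Euclidean or the hyperbolic plane.*

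*(ii) If $(\alpha_n)$ is an unbounded sequence in $H$, and $\beta$ is an isometry with $\beta p\neq p$, then some $\alpha_n\beta$ is loxodromic.*

**Proof:** (i) The geodesics from $p$ identify $\partial_\infty X\setminus\{p\}$ with a horosphere. This is a $C^2$ surface [12], so its metric has isothermal coordinates. By uniformisation, $H$ acts by conformal automorphisms of $\mathbb C$ or of the disc. A map $z\mapsto az+b$ with $|a|\neq1$ preserves no metric near its fixed point, which gives (i).

(ii) Let $o\in X$. Along a subsequence, $\alpha_n\beta o\to p$ and $(\alpha_n\beta)^{-1}o\to\beta^{-1}p$. These limits are distinct, so $\alpha_n\beta$ is eventually loxodromic along this subsequence. $\square$

**Lemma 5.3.** *Suppose that $\theta$ is non-elementary, and that no non-separating simple closed curve has loxodromic image. Then the image of every handle has a common fixed point in $X$.*

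**Proof:** *Step 1: every non-separating simple closed curve has elliptic image.* Otherwise we may suppose that $\theta(x_1)$ is parabolic, with fixed point $p$. For $i\geq2$, the curves $x_1^nx_i$ are simple and non-separating. By Lemma 5.2(ii), every $\theta(x_i)$ fixes $p$, a contradiction.

*Step 2: the image $(\alpha,\beta)$ of a handle has a common fixed point in $X\cup\partial_\infty X$.* Suppose not. Then $\alpha$ is a rotation by an angle $\vartheta\in(0,\pi]$ about an axis $A$. Let $d_\beta(x)=d(x,\beta x)$. Since $\beta$ fixes no point of $A$ and neither of its ends, $d_\beta$ attains a positive minimum $\delta=\delta(\alpha,\beta)$ on $A$, at some point $P$.

Let $u$ and $v$ be the unit vectors at $P$ pointing to $\beta P$ and $\beta^{-1}P$. The gradient of $d_\beta$ at $P$ is $-(u+v)$, and it is orthogonal to $A$. So $u$ and $-v$ differ by a rotation of $T_PX$ about $A$. This rotation differs from a power of $\alpha$ by an angle of at most $\vartheta/2$. Hence, for some $n$, the vector $\alpha^nu+v$ is orthogonal to $A$ and satisfies
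$$|\alpha^nu+v|\leq2\sin(\vartheta/4).\tag{5.1}$$

Let $\gamma=\alpha^n\beta$. Then $d_\gamma(P)=\delta$, and the gradient of $d_\gamma$ at $P$ is $-(\alpha^nu+v)$. By Step 1, $\gamma$ is elliptic. Let $Q=\exp_P(W)$ be any of its fixed points, and let $W^\perp$ be the component of $W$ orthogonal to $A$. Convexity of $d_\gamma$ gives
$$0=d_\gamma(Q)\geq\delta-2\sin(\vartheta/4)\,|W^\perp|.$$
Since $\exp_P$ does not decrease distances,
$$d(Q,\alpha Q)\geq2\sin(\vartheta/2)\,|W^\perp|\geq2\cos(\vartheta/4)\,\delta\geq\sqrt2\,\delta.$$
Thus $\delta(\gamma,\alpha)\geq\sqrt2\,\delta(\alpha,\beta)$.

The pair $(\gamma,\alpha)$ is again the image of a handle, and it generates the same group. By iterating, we may therefore suppose that $\delta$ is as large as we wish. The broken geodesic through the points $\gamma^jP$ has segments of length $\delta$, and by (5.1) its angles are at least $\pi/2$. For large $\delta$ it is a quasi-geodesic. This is impossible, since $\gamma$ is elliptic.

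*Step 3: there is a common fixed point in $X$.* Suppose that the image $(\alpha,\beta)$ of a handle $(a,b)$ has a common fixed point $p\in\partial_\infty X$, but none in $X$. Both maps are elliptic, so they preserve the horospheres at $p$. In the model of Lemma 5.2(i), they are non-trivial rotations with distinct centres. Their commutator $\kappa$ is therefore a non-trivial Euclidean or hyperbolic translation. The maps $\alpha_n=\kappa^n\alpha\kappa^{-n}$ rotate by a fixed angle about centres which tend to infinity, so they form an unbounded sequence.

Complete $(a,b)$ to a standard system of generators, and let $w$ be one of the others. For a suitable sign, $aw^{\pm1}$ is simple and non-separating. By Dehn twisting about $[a,b]$, each $\alpha_n\theta(w)^{\pm1}$ is also the image of such a curve. By Lemma 5.2(ii), $\theta(w)$ fixes $p$. Hence $\Gamma$ fixes $p$, a contradiction. $\square$

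### 5.3 From Handles to the Whole Surface.

**Proof of Proposition 5.1:** Suppose the contrary, so that Lemma 5.3 applies. We will show that any three of the $\theta(x_i)$ have a common fixed point in $X$. This suffices. Indeed, either all the non-trivial $\theta(x_i)$ have the same axis, or two of them have exactly one common fixed point, which is then fixed by all the others. In both cases $\theta$ is elementary.

Take $e_0$ and three other edges, and rename them $e_0,\dots,e_3$ in cyclic order. Let $F$ be a regular neighbourhood of their union.

*Step 1: a Gram matrix.* The group $\pi_1(F)$ is free, so its action on $X$ lifts to the spin structure of $X$. An element with elliptic image then acts at each of its fixed points by a unit quaternion. The real part $\tau$ of this quaternion does not depend on the fixed point, by parallel transport along the fixed set. Define a symmetric bilinear form $B$ on $\mathbb R^4$, with basis $v_0,\dots,v_3$, by
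$$B_{ij}=B(v_i,v_j)=\tau(e_ie_j^{-1}).$$

Any three edges $e_i,e_j,e_k$ span a handle, whose image fixes a point of $X$. For $l\in\{i,j,k\}$, let $q_l$ be the quaternion of $e_le_i^{-1}$ at this point. The corresponding $3\times3$ submatrix of $B$ is the Gram matrix of $q_i,q_j,q_k$. It is therefore positive semi-definite.

Suppose that $i$ and $j$ are cyclically adjacent. The Dehn twist about $e_ie_j^{-1}$, in the appropriate direction, sends $(e_i,e_j)$ to $(e_j,e_je_i^{-1}e_j)$ and fixes the other two edges. We have
$$q_jq_i^{-1}q_j=2B_{ij}q_j-q_i.$$
So, up to reordering, the matrix of the new system of edges is the matrix of $B$ in the basis obtained by the substitution
$$v_i\mapsto2B_{ij}v_j-v_i.\tag{5.2}$$

*Step 2: $B$ is positive semi-definite.* Let $\mathcal B$ be the closure of the set of matrices obtained by repeated twisting. It is compact and invariant under the moves (5.2), with their reorderings. Every principal $3\times3$ submatrix of a member of $\mathcal B$ is positive semi-definite.

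Choose $B'\in\mathcal B$ and $c=\sum c_iv_i$, with $\sum c_i^2=1$, so as to minimise $B'(c,c)$. Suppose that the minimum is negative.

We claim that $c_ic_jB'_{ij}\geq0$ whenever $i$ and $j$ are adjacent. Suppose not, and let $|c_i|\leq|c_j|$. The move (5.2) replaces the coordinates $(c_i,c_j)$ of $c$ by $(-c_i,\,c_j+2B'_{ij}c_i)$. This strictly decreases $\sum c_i^2$, contrary to minimality, unless $|B'_{ij}|=1$ and $|c_i|=|c_j|$. In that case $c_iv_i+c_jv_j$ is null. By semi-definiteness of the $3\times3$ submatrices, it is orthogonal to every $v_k$. Then $B'(c,c)$ is the square of a combination of the other two basis vectors, and so is non-negative. This proves the claim.

It follows that
$$B'(c,c)\geq B'(c_0v_0+c_2v_2,\,c_0v_0+c_2v_2)+B'(c_1v_1+c_3v_3,\,c_1v_1+c_3v_3)\geq0,$$
a contradiction. So every member of $\mathcal B$, including $B$, is positive semi-definite.

*Step 3: the axes are concurrent.* Suppose that the three maps $\theta(e_je_0^{-1})$ have no common fixed point. Any two of them have one, so they are non-trivial and their axes form a non-degenerate geodesic triangle. Orient the axes cyclically round this triangle, and let $u_j$ be their unit tangent vectors.

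Along its axis, $e_je_0^{-1}$ acts by the quaternion $\cos\phi_j+u_j\sin\phi_j$, where $\phi_j$ is constant and $\sin\phi_j\neq0$. Let $\varepsilon_{jk}$ be the exterior angles of the triangle. Then
$$B_{0j}=\cos\phi_j,\qquad B_{jk}=\cos\phi_j\cos\phi_k+\sin\phi_j\sin\phi_k\cos\varepsilon_{jk}.$$
So the three vectors $(v_j-v_0\cos\phi_j)/\sin\phi_j$ are unit vectors in the Euclidean space $\mathbb R^4/\ker B$, and the angles between them are the $\varepsilon_{jk}$. These angles therefore add up to at most $2\pi$. But in negative curvature, the exterior angles of a non-degenerate triangle add up to more than $2\pi$. This contradiction completes the proof. $\square$

### 5.4 Proofs of the Results in Negative Curvature.

**Proof of Theorem 1.4:** The last assertion is Lemma 2.2(iii).

Suppose that (i) holds. An element of $\mathrm{Isom}_+(X)$ which exchanges two ideal points reverses the geodesic between them. It therefore fixes a point, at which its derivative is a rotation by $\pi$. So $(*)$ holds, and Proposition 5.1 and Theorem 1.3 give a Plateau problem.

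Suppose that (ii) holds. The quotient of $\partial_\infty X\setminus\{p\}$ is an aspherical surface with fundamental group $\pi_1(\Sigma)$. By the Dehn–Nielsen–Baer theorem, this identification is induced by a homeomorphism from $\Sigma$. A lift of this homeomorphism is a Plateau problem.

Conversely, let $\varphi$ be a Plateau problem, which we may suppose to preserve orientation. By Proposition 2.1, $\theta$ lifts and $\Gamma$ preserves no pair of ideal points. Also, $\Gamma$ fixes no point of $X$, since otherwise $\varphi$ would give $\Sigma$ a spherical metric. So either (i) holds, or $\Gamma$ fixes some $p\in\partial_\infty X$. In the latter case (2.1) gives
$$\mathrm{eu}(p)=2g-2+2n>0.$$

By Lemma 2.2(i), $-\mathrm{eu}(p)$ is the Euler number of the flat bundle with fibre $\partial_\infty X\setminus\{p\}$. This number is obtained by evaluating the surface relation in the universal cover of $\mathrm{Homeo}_+(\mathbb R^2)$. It is therefore a locally constant function of the action.

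Suppose that $\Gamma$ does not preserve the horospheres at $p$. Then it contains a loxodromic element $\eta$ which translates a geodesic $c$ towards $p=c(+\infty)$. For $\gamma\in\Gamma$, the geodesics $\gamma c$ and $c$ are asymptotic. So $d(\gamma c(s),c(s+s_\gamma))\to0$ as $s\to+\infty$, for some constant $s_\gamma$.

Hence a subsequence of the conjugates $\eta^{-j}\theta\eta^j$ converges to an action which preserves $c$ and its orientation. Identify $\partial_\infty X\setminus\{c(\pm\infty)\}$ with the unit normal bundle of $c$, trivialised by parallel transport. The limit action is then conjugate to an action by maps $z\mapsto az$, whose Euler number is zero. So $\mathrm{eu}(p)=0$, a contradiction.

Thus Lemma 5.2(i) applies to $\Gamma$. In the Euclidean case we again have $\mathrm{eu}(p)=0$, which is impossible. In the hyperbolic case, the Milnor–Wood inequality [22] gives $|\mathrm{eu}(p)|\leq2g-2$, so $n=0$. Then $\varphi$ is the developing map of a hyperbolic structure on the closed surface $\Sigma$. It is therefore a homeomorphism onto $\partial_\infty X\setminus\{p\}$, and (ii) holds. $\square$

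**Proof of Corollary 1.6:** We use [21, Theorem 1.2.2], which states the following for $X$ and $k$ as in the corollary. Let $Y$ be a connected oriented surface, and let $\varphi:Y\to\partial_\infty X$ be a local homeomorphism which is not a covering of the complement of at most two points. Then $\varphi$ is the asymptotic Gauss map of a unique locally strictly convex immersion of $Y$ which has extrinsic curvature $k$ and is complete for the sum of its first and third fundamental forms.

If $\theta$ is non-elementary and lifts, Theorem 1.4 gives a Plateau problem $\varphi$. Its image is $\Gamma$-invariant and $\tilde\Sigma$ is not a sphere, so $\varphi$ is not such a covering. The resulting immersion is equivariant by uniqueness.

Conversely, the asymptotic Gauss map of an equivariant, locally strictly convex immersion is a Plateau problem [21, Section 1.2]. It remains to exclude case (ii) of Theorem 1.4. In that case $\Gamma\cong\pi_1(\Sigma)$ is discrete, and by the proof above it preserves the horospheres at $p$. Its generators then have arbitrarily small displacement at points deep in a horoball. Since the curvature is bounded below, the Margulis lemma [3] makes $\Gamma$ virtually nilpotent, which is absurd. $\square$

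**Remark 5.4.** Let $\Gamma\subset G$ be a torsion-free discrete convergence group with no finite orbit. Its non-trivial elements are north-south or parabolic [10], so $(*)$ holds vacuously. Suppose that $\alpha$ is parabolic with fixed point $p$, and that $\beta p\neq p$. For large $n$, the map $\alpha^n\beta$ sends a closed disc about $p$ into its interior, and so is north-south. Step 1 of Lemma 5.3 therefore provides the curve required by Theorem 1.3, and a Plateau problem exists if and only if $\theta$ lifts. This applies to orientation-preserving boundary actions of torsion-free hyperbolic groups with boundary $S^2$, independently of Cannon's conjecture.

## 6 - Non-Positive Curvature.

### 6.1 Introduction.

Let $M$ be a closed oriented 3-manifold of non-positive curvature. It is not a Sol manifold, since solvable subgroups of $\pi_1(M)$ are virtually abelian [4]. By geometrisation, it is either Seifert fibred, or hyperbolic, or has a non-trivial JSJ decomposition into Seifert and hyperbolic pieces. We use two known facts.

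**(A)** If $M$ is not Seifert fibred, then every non-trivial element of $\pi_1(M)$ which is not conjugate into a Seifert piece or a JSJ torus is Morse. For hyperbolic $M$ this is the Morse lemma. For graph manifolds it is [18, Proposition 3.1]. In the remaining case, $\pi_1(M)$ is hyperbolic relative to its maximal graph manifold components, its remaining Seifert pieces and its remaining JSJ tori. The statement then follows from the description of Morse elements of relatively hyperbolic groups in [18, Section 2].

**(B)** An isometry with an axis which bounds no flat half-plane is north-south on $\partial_\infty\tilde M$ [2, Lemma III.3.3]. This applies to Morse elements, since the boundary of a flat half-plane is not a Morse geodesic.

### 6.2 Finding a North-South Curve.

**Proof of Theorem 1.5:** Necessity follows from Proposition 2.1. Suppose that $\Gamma$ preserves no pair of ideal points. By Lemma 2.2(iii), $\theta$ lifts.

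The axes of a non-trivial element of $\pi_1(M)$ all have the same pair of ends. So $\Gamma$ normalises no infinite cyclic subgroup of $\pi_1(M)$. In particular, $\Gamma$ is not abelian, $M$ is not Seifert fibred, and $\Gamma$ is not conjugate into a Seifert piece.

Suppose that $\Gamma$ fixes no vertex of the Bass–Serre tree of the JSJ decomposition. By Serre's lemma [19, Section I.6.5], one of the generators $x_i$ of Section 5.2, or one of the products $x_ix_j$ with $i\neq j$, has no fixed point in the tree. All of these are non-separating simple closed curves, and (A) applies to the image of this one.

Otherwise, $\Gamma$ is conjugate into a hyperbolic piece, which may be all of $M$. It is then a non-abelian, torsion-free Kleinian group, and so is non-elementary. Proposition 5.1, applied to $\mathbb H^3$, gives a non-separating simple closed curve whose image is non-trivial and non-peripheral in that piece. This image fixes only one vertex of the tree, so (A) applies again.

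In both cases, (B) shows that the image $\alpha$ of the curve is north-south. It remains to check (3) and $(*)$.

The geodesics parallel to an axis of $\alpha$ stay within a bounded distance of it. The centraliser of any non-trivial power of $\alpha$ acts properly on their union. It is therefore virtually cyclic, and so, being torsion-free, infinite cyclic.

Now let $\gamma\in\pi_1(M)$ be non-trivial, and suppose that $\gamma^2$ fixes $\alpha_+$. The elements $\alpha^{-n}\gamma^2\alpha^n$, for $n\geq0$, form a bounded set, so two of them coincide. Thus $\gamma^2$ commutes with a non-trivial power of $\alpha$, and hence $\gamma$ and $\alpha$ have a common non-trivial power. It follows that $\gamma$ fixes both $\alpha_+$ and $\alpha_-$. The same holds if $\gamma^2$ fixes $\alpha_-$.

Consequently no element of $\Gamma$ exchanges two points of $\Gamma\cdot\{\alpha_+,\alpha_-\}$, so $(*)$ holds. Moreover, a fixed point of $\Gamma$ would be one of $\alpha_\pm$, and $\Gamma$ would then fix both. So $\Gamma$ has no fixed point, and (3) holds. Theorem 1.3 now gives a Plateau problem. $\square$

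## 7 - Bibliography.

[1] Allegretti D., Bridgeland T., The monodromy of meromorphic projective structures, *Trans. Amer. Math. Soc.* **373** (2020), arXiv:1802.02505

[2] Ballmann W., *Lectures on spaces of nonpositive curvature*, DMV Seminar **25**, Birkhäuser (1995)

[3] Ballmann W., Gromov M., Schroeder V., *Manifolds of nonpositive curvature*, Progress in Mathematics **61**, Birkhäuser (1985)

[4] Bridson M., Haefliger A., *Metric spaces of non-positive curvature*, Springer (1999)

[5] Calegari D., Circular groups, planar groups, and the Euler class, *Geom. Topol. Monogr.* **7** (2004), 431–491

[6] Constantin A., Kolev B., The theorem of Kerékjártó on periodic homeomorphisms of the disc and the sphere, *Enseign. Math.* **40** (1994), 193–204

[7] Fan Y.-W., Whang J. P., Surfaces, braids, Stokes matrices, and points on spheres, arXiv:2009.07104

[8] Friberg B., A topological proof of a theorem of Kneser, *Proc. Amer. Math. Soc.* **39** (1973), 421–425

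[9] Gallo D., Kapovich M., Marden A., The monodromy groups of Schwarzian equations on closed Riemann surfaces, *Ann. Math.* **151** (2000), 625–704

[10] Gehring F. W., Martin G. J., Discrete quasiconformal groups I, *Proc. London Math. Soc.* **55** (1987), 331–358

[11] Gupta S., Mj M., Monodromy representations of meromorphic projective structures, arXiv:1905.10132

[12] Heintze E., Im Hof H.-C., Geometry of horospheres, *J. Diff. Geom.* **12** (1977), 481–491

[13] Labourie F., Un lemme de Morse pour les surfaces convexes, *Invent. Math.* **141** (2000), 239–297

[14] Le Fils T., Pentagon representations and complex projective structures on closed surfaces, *Ann. Inst. Fourier* **73** (2023)

[15] Le Fils T., Holonomy of complex projective structures on surfaces with prescribed branch data, arXiv:2103.11451

[16] Maret A., Totally elliptic surface group representations, arXiv:2411.19748

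[17] Michel J., Hurwitz action on tuples of Euclidean reflections, arXiv:math/0410313

[18] Nguyen H. T., Tran H. C., Yang W., Quasiconvexity in 3-manifold groups, *Math. Ann.* **381** (2021), arXiv:1911.07807

[19] Serre J.-P., *Trees*, Springer (1980)

[20] Smith G., Equivariant Plateau problems, arXiv:math/0602271

[21] Smith G., On the asymptotic Plateau problem in Cartan–Hadamard manifolds, arXiv:2107.14670

[22] Wood J. W., Bundles with totally disconnected structure group, *Comment. Math. Helv.* **46** (1971), 257–273
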